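\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\bD{\mathbb D}
\def\CP{\mathbb{CP}}\def\RP{\mathbb{RP}}
\def\cZ{\mathcal Z}\def\cO{\mathcal O}\def\cN{\mathcal N}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\a{\alpha}\def\e{\varepsilon}\def\w{\omega}\def\del{\partial}
\def\vol{\operatorname{vol}}\def\GL{\operatorname{GL}}

\title{Pseudoholomorphic spheres and the LeBrun-Mason correspondence with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every self-dual indefinite conformal structure on $S^2\times S^2$ which is invariant under the rotation of one factor is Zollfrei, and that its twistor space is $\CP^3$. These structures are classified by pairs consisting of an arbitrary orientation-reversing diffeomorphism of $\CP^1$ and a function in an explicit non-empty convex set. The Tod-Kamada metrics, whose twistor spaces were found by Nakata, are the case of an anti-holomorphic diffeomorphism. The Zollfrei property is proved for all circle actions on $S^2\times S^2$ other than the semi-free ones with four isolated fixed points.
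\end{abstract}

\noindent
{\it Mathematics Subject Classifications}: 53C28, 53C50, 32Q65, 32G10.\\
{\it Keywords}: twistor method, holomorphic disks, indefinite metric, Zollfrei metric, pseudoholomorphic curve.

\section{Introduction}

An indefinite conformal structure is {\it Zollfrei} if all its null geodesics are simple closed curves. C.~LeBrun and L.~J.~Mason \cite{LM05} attached to each self-dual Zollfrei structure of signature $(--++)$ on $S^2\times S^2$ a twistor space $(Z,P)$. Here $Z$ is a compact complex threefold and $P$ is a totally real submanifold. Near the standard structure, they proved that self-duality implies the Zollfrei condition, that $Z=\CP^3$, and that every small deformation of $\RP^3$ occurs as $P$.

Our starting point is a non-perturbative theorem of F.~Nakata \cite{Nakata}. Let $R(s)$ be the rotation of $S^2$ through the angle $s$ about a fixed axis, and consider the action
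\begin{equation}\label{eq:action}
 e^{is}\cdot(x,y)=(R(s)x,y)
\end{equation}
on $S^2\times S^2$. K.~P.~Tod \cite{Tod} and H.~Kamada \cite{Kamada} constructed self-dual metrics with this symmetry from monopoles on the de Sitter three-space. Nakata \cite[Theorem 7.1]{Nakata} proved that they are Zollfrei. He also found their twistor spaces $(\CP^3,P_h)$, which depend on one function $h$ on $S^2$.

These metrics are special among the invariant ones, since the Einstein-Weyl space which they induce on the quotient \cite{JT} is always the de Sitter space. LeBrun and Mason \cite{LM08} classified the globally hyperbolic, conformally compact Einstein-Weyl three-spaces by orientation-reversing diffeomorphisms $\psi$ of $\CP^1$. As a tool, they described one invariant self-dual structure for each $\psi$. Nakata \cite[Section 8]{Nakata} proposed to extend his theory to these spaces. A general invariant structure does not obviously fit even into this framework, because the orbits might change causal type and the quotient might contain closed timelike curves.

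In this article we treat all invariant structures, with no hypothesis of smallness or causality. The results are the following.
\begin{itemize}
\item Every self-dual indefinite conformal structure on $S^2\times S^2$ invariant under \eqref{eq:action} is Zollfrei. The same holds for any effective circle action, unless it is semi-free with four isolated fixed points (Theorem \ref{Thm:actions}). We do not settle this last case.
\item For the action \eqref{eq:action}, the twistor space is always $(\CP^3,P_{\psi,h})$, where
$$P_{\psi,h}=\{[z:w]\mid z,w\in\C^2,\ [w]=\psi([z]),\ |z|=e^{h([z])}|w|\}.$$
A pair $(\psi,h)$ occurs if and only if it satisfies an inequality which is affine in $h$ (Theorem \ref{Thm:main}, the main theorem).
\item Every $\psi$ occurs, and every structure invariant under \eqref{eq:action} can be deformed to the standard one (Proposition \ref{Prop:existence} and Corollary \ref{Cor:connected}).
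\end{itemize}

The Zollfrei property is proved in Sections \ref{Sect:curves} and \ref{Sect:Zollfrei}. We take an almost complex structure for which the integrable null surfaces are pseudoholomorphic, and we fill the manifold with pseudoholomorphic spheres, as M.~Gromov \cite{Gromov} and D.~McDuff \cite{McDuff} did in symplectic geometry. No symplectic form is available here. Its role is taken by a maximum principle, which keeps the spheres spacelike, and by an area estimate derived from the circle action. In Section \ref{Sect:disks} we study holomorphic disks with boundary on $P_{\psi,h}$, building on \cite{LM08}. The correspondence is established in Section \ref{Sect:twistor}.

\section{$\a$-surfaces and pseudoholomorphic curves}\label{Sect:curves}

All objects are smooth. Throughout, $(M,[g])$ is a closed, connected, space-time orientable conformal four-manifold of signature $(--++)$, and $-g$ is regarded as a member of $[g]$. As in \cite{Nakata}, we orient $M$ so that $[g]$ is {\it anti-self-dual}. Thus our $\a$-surfaces are the $\beta$-surfaces of \cite{LM05}. A vector $v$ is {\it spacelike} if $g(v,v)>0$ and {\it timelike} if $g(v,v)<0$.

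\paragraph{The LeBrun-Mason theory}
Let $p:\cZ_\R\to M$ be the circle bundle of $\a$-planes. We fix an orientation of its fibers, which determines a disk bundle $p:\cZ_+\to M$ with boundary $\cZ_\R$. The interior of $\cZ_+$ is a complex threefold. Its points over $x$ are $g$-orthogonal complex structures $I$ on $T_xM$, and $dp$ at $I$ is complex linear onto $(T_xM,I)$.

Consider an embedded holomorphic disk in a complex threefold, with boundary on a totally real three-manifold. Its normal bundle doubles to a bundle $\cN$ on $\CP^1$, whose real sections are the infinitesimal deformations of the disk. If $H^1(\cN)=0$, the nearby disks form a manifold with this tangent space \cite{LeBrun}. We call the disk {\it balanced} if $\cN\cong\cO(1)\oplus\cO(1)$. We use the following results of \cite{LM05}.
\begin{itemize}
\item[(A)] $\cZ_\R$ is foliated by surfaces, the {\it $\a$-surfaces}, and $p$ immerses each of them in $M$ with tangent plane $\Pi$ at the point $\Pi$. They are totally geodesic and projectively flat. In particular, an $\a$-surface diffeomorphic to $S^2$ is projectively equivalent to the round sphere (Section 3).
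\item[(B)] $[g]$ is Zollfrei if and only if every $\a$-surface is a sphere embedded in $M$ (Theorem 5.14).
\item[(C)] In this case, collapsing the $\a$-surfaces gives a smooth map $\Psi:(\cZ_+,\cZ_\R)\to(Z,P)$ onto a compact complex threefold with a totally real submanifold. It maps the interior biholomorphically onto $Z\setminus P$ (Section 7). The fibers of $\cZ_+$ become balanced disks, and $T_xM$ is the space of infinitesimal deformations of the disk over $x$.
\item[(D)] Conversely, a four-dimensional moduli space of balanced disks carries an anti-self-dual structure. The universal disk is $\cZ_+$, and the evaluation map is holomorphic in the interior and constant on $\a$-surfaces (Proposition 10.1).
\end{itemize}
In both (C) and (D), a vector is null exactly when the corresponding deformation vanishes at a boundary point.

\begin{Lem}\label{Lem:Killing}
Let $K$ be a Killing field and $L$ an oriented $\a$-surface diffeomorphic to $S^2$. Suppose that the one-form $\kappa=g(K,\cdot)|_L$ is not identically zero. Then $\kappa$ has at most two zeros. If it has two, then $d\kappa$ cannot be positive at both or negative at both.
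\end{Lem}
\begin{proof}
Identify $L$ with the round sphere by (A). Along a geodesic $\gamma$ the value $\kappa(\dot\gamma)$ is constant, so $\kappa$ annihilates every great circle through a zero. If two zeros were not antipodal, a generic point would lie on two transverse such circles, and $\kappa$ would vanish identically. This proves the first claim. If the zeros are two poles, then $\kappa$ annihilates the meridians and has a fixed sign on the circles of latitude. Stokes' theorem on small caps around the poles gives the second claim.
\end{proof}

\paragraph{The almost complex structure}
Choose an orthogonal splitting $TM=T_+\oplus T_-$ into a spacelike and a timelike subbundle. Orient them so that the $\a$-planes are the graphs of the orientation-preserving isometries $(T_+,g)\to(T_-,-g)$. Let $J$ be the rotation through $\pi/2$ on both summands. It induces the orientation of $M$. Lengths, areas and volumes are measured with the Hermitian metric $\hat g=g|_{T_+}-g|_{T_-}$.

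On a $J$-complex line, $g$ is a multiple of $\hat g$. The complex lines on which $g$ vanishes are exactly the $\a$-planes. In particular, the $\a$-surfaces are $J$-holomorphic curves.

\begin{Lem}[Maximum principle]\label{Lem:maximum}
Let $C$ be a connected immersed $J$-holomorphic curve with $g|_C\ge0$. Then $C$ is either spacelike everywhere or contained in an $\a$-surface.
\end{Lem}
\begin{proof}
Suppose that $T_xC$ is an $\a$-plane, and let $L$ be the $\a$-surface tangent to it. It suffices to show that $C=L$ near $x$, for then the set of such points is open and closed.

Take coordinates $(\zeta,w)\in\C^2$ centered at $x$ with $L=\{w=0\}$ and $J_x=i$. Then $C$ is a graph $w=f(\zeta)$ with $f(0)=0$ and $df(0)=0$. Both $f$ and $0$ solve the first order system which says that a graph is $J$-holomorphic. By subtraction, $f$ solves a homogeneous linear system whose principal part at the origin is $\bar\del$. Suppose that $f$ does not vanish near $0$. By Carleman's unique continuation theorem (see \cite[Section 2.3]{MS}), $f$ has a lowest non-zero Taylor term, and this term is holomorphic:
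$$f=a\zeta^k+O(|\zeta|^{k+1}),\qquad a\ne0,\quad k\ge2.$$
Let $\del_1$ be the coordinate field of $\operatorname{Re}\zeta$. The vector $v=\del_1+(0,\del_1f)$ is tangent to $C$. Since $\del_1$ is null along $L$, we have
$$g(v,v)=2g_x\bigl(\del_1,(0,ka\zeta^{k-1})\bigr)+O(|\zeta|^k).$$
The functional $g_x(\del_1,\cdot)$ vanishes on $T_xL$, so it is non-zero on the $w$-plane. Hence $g(v,v)$ takes negative values, which is a contradiction.
\end{proof}

\begin{Lem}\label{Lem:geometry}
The second fundamental forms of all closed spacelike immersed $J$-holomorphic curves are uniformly bounded, and so are their derivatives of each order.
\end{Lem}
\begin{proof}
By elliptic regularity it is enough to bound the second fundamental form itself. If there is no bound, rescale a sequence of curves at the points where its norm is largest. A subsequence converges to a complete immersed holomorphic curve in some $T_xM=T_+\oplus T_-$, which is not a line and on which $g_x\ge0$. The projection of this curve to $T_+$ shrinks lengths by a factor of at most $\sqrt2$, so it is a covering. The curve is therefore the graph of an entire function $f$ with $|f'|\le1$. By Liouville's theorem it is a line, which is a contradiction.
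\end{proof}

We fix $\e>0$ so small that, for every such curve $C$, the intrinsic open disk $C(x)$ of radius $\e$ about $x\in C$ is a graph of small slope in normal coordinates. By Lemma \ref{Lem:geometry}, any sequence of such curves with base points has a subsequence which converges smoothly on intrinsic balls of every radius. The limit is a complete connected immersed $J$-holomorphic curve on which $g\ge0$.

\section{The Zollfrei condition}\label{Sect:Zollfrei}

Let $S^1$ act effectively and conformally on $M$, with generator $K$. By averaging, we take $g$ and $T_\pm$ to be invariant. At a fixed point the circle rotates $T_+$ and $T_-$ with coprime integer weights. In particular, a fixed surface is definite and has normal weight $\pm1$. The goal of this section is the following criterion.

\begin{Thm}\label{Thm:criterion}
Let $S\subset M$ be an invariant embedded sphere on which $g$ is definite. Suppose that either
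\begin{enumerate}
\item[(a)] $S\cdot S=0$ and $S$ contains an isolated fixed point, or
\item[(b)] $S\cdot S\ge0$ and $S$ is fixed pointwise.
\end{enumerate}
Then $[g]$ is Zollfrei. Moreover, $S$ is a fiber of an equivariant fibration $M\to\CP^1$ by definite spheres, and every $\a$-surface is a section.
\end{Thm}

We may assume that $S$ is spacelike. Relative to a given splitting, the spacelike planes are the graphs of the linear maps of norm less than one, and these maps form a convex set. So by a partition of unity and averaging we can arrange that $T_+|_S=TS$. Then $S$ is $J$-holomorphic. Put $n=S\cdot S$, and fix a set $\Lambda\subset S$ of $n$ distinct points. It is empty in case (a), so it always consists of fixed points.

\paragraph{The pencil}
We recall automatic transversality \cite{Gromov,HLS}. For an embedded $J$-holomorphic sphere of self-intersection $n\ge0$, the normal Cauchy-Riemann operator is surjective, with kernel of real dimension $2n+2$. A non-zero element of the kernel has $n$ zeros, counted with positive multiplicities. Hence evaluation at any $n+1$ distinct points is an isomorphism from the kernel.

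Consider the space of spacelike embedded $J$-holomorphic spheres which contain $\Lambda$ and are homologous to $S$. Let $B$ be its component containing $S$. We write $S_b$ for the sphere $b\in B$, with $S_0=S$. By the above, $B$ is a smooth surface, and $T_bB$ is isomorphic to the normal plane at each point of $S_b\setminus\Lambda$. This orients $B$. By positivity of intersections \cite[Section 2.6]{MS}, distinct members meet only in $\Lambda$. So the evaluation map
\begin{equation}\label{eq:ev}
 \cC=\{(b,x)\mid x\in S_b\}\longrightarrow M
\end{equation}
is an open embedding away from $B\times\Lambda$.

The circle acts on $B$ and fixes $0$. Evaluation at a fixed point of $S\setminus\Lambda$ with non-zero normal weight shows that it rotates $T_0B$ non-trivially. Hence $B$ is equivariantly diffeomorphic to $\C$ or $\CP^1$, with the action $b\mapsto e^{ims}b$ for some $m\ge1$.

\begin{Lem}\label{Lem:holonomy}
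For each $z\in\cZ_\R|_S$ there is a unique continuous map $\phi_z$ from $B$ to the $\a$-surface through $z$ such that $\phi_z(0)=z$ and $p(\phi_z(b))\in S_b$. For each $b$, the map $z\mapsto\phi_z(b)$ is a bijection onto $\cZ_\R|_{S_b}$. The maps $\phi_z$ with $p(z)\notin\Lambda$ are open embeddings into $\a$-surfaces, and their images are pairwise disjoint and miss $p^{-1}(\Lambda)$.
\end{Lem}
\begin{proof}
Let $\cF\to B$ be the bundle with fibers $\cZ_\R|_{S_b}$. An $\a$-plane is transverse to every spacelike plane. So the foliation of $\cZ_\R$ pulls back to a two-dimensional foliation of $\cF$ transverse to the fibers. The fibers are compact and $B$ is simply connected, so the leaves are global sections. These are the $\phi_z$. If $p(z)\in\Lambda$, then $\phi_z$ is constant. The remaining sections therefore avoid $p^{-1}(\Lambda)$, and there $\cF\to\cZ_\R$ is an open embedding by \eqref{eq:ev}.
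\end{proof}

\paragraph{The area estimate}
In this paragraph we suppose that $B=\C$. We write $K^\perp$ for the $\hat g$-normal component of $K$ along a curve.

\begin{Lem}\label{Lem:flux}
The integrals $\int_{S_b}|K^\perp|^2\,dA$ are bounded independently of $b$.
\end{Lem}
\begin{proof}
Let $b\ne0$, and let $\cC_b$ be the part of $\cC$ over the closed disk of radius $|b|$. The map $(s,x)\mapsto e^{is}\cdot(b,x)$ is an $m$-fold covering $S^1\times S_b\to\del\cC_b$. If $e_1,e_2=Je_1$ is an orthonormal frame of $S_b$, then $\vol(K,JK,e_1,e_2)=|K^\perp|^2$. Apply Stokes' theorem on $\cC_b$ to the pull-back of $\iota_{JK}\vol$. Since \eqref{eq:ev} is injective off a null set, we obtain
$$\frac{2\pi}m\int_{S_b}|K^\perp|^2\,dA\le\int_M|\operatorname{div}JK|\,\vol.$$
The right hand side does not depend on $b$.
\end{proof}

This controls the area except where $K$ is almost tangent to $S_b$. The next lemma shows that $S_b$ has only one sheet near such places.

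\begin{Lem}\label{Lem:sheet}
There is $\delta>0$ with the following property. If $|b|\ge1$, $x\in S_b$ and $\int_{S_b(x)}|K^\perp|^2\,dA<\delta$, then every point of $S_b$ at distance less than $\delta$ from $x$ in $M$ belongs to $S_b(x)$.
\end{Lem}
\begin{proof}
Otherwise there are $b_j$ with $|b_j|\ge1$ and points $x_j,x_j'\in S_{b_j}$, both tending to a point $x$, such that
$$x_j'\notin S_{b_j}(x_j),\qquad \int_{S_{b_j}(x_j)}|K^\perp|^2\,dA\to0.$$
Pass to limits $C$ and $C'$ of $S_{b_j}$ based at $x_j$ and $x_j'$. On $C$ the section $K^\perp$ solves the normal Cauchy-Riemann equation and vanishes on a disk. So $K$ is tangent to $C$ everywhere. Since $C$ is complete, $K$ generates a flow $k_s$ on $C$.

We claim that $x\notin S$. The union of the $S_b\setminus\Lambda$ with $|b|<1$ is an open neighborhood of $S\setminus\Lambda$ which misses every $S_{b_j}$. So $C$ can meet $S$ only in $\Lambda$. If $x\in\Lambda$, we are in case (b), and $K$ is timelike at all points near $S$ but not on $S$. As $K$ is tangent to $C$ and $g|_C\ge0$, the curve $C$ would lie in $S$ near $x$. This is impossible, and the claim follows.

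Choose an $\a$-plane $\Pi$ at $x$ different from $T_xC$ and $T_xC'$. All three are complex lines, so $\Pi$ is transverse to the other two. Let $L$ be the $\a$-surface through $\Pi$, and let $Q\subset L$ be a small disk about $\Pi$, identified with its image in $M$. For large $j$, the disk $Q$ meets the sheets of $S_{b_j}$ through $x_j$ and $x_j'$ in two distinct points tending to $x$. By Lemma \ref{Lem:holonomy} we can write them as $\phi_{z_j}(b_j)$ and $\phi_{z_j'}(b_j)$. Here $z_j\ne z_j'$ are points of $L$ over $S\setminus\Lambda$.

Let $\iota:C\to M$ be the immersion. On a large ball of $C$, let $\iota_j$ be maps into $S_{b_j}$ which converge smoothly to $\iota$ and send the base point to $x_j$. Near the base point,
$$e^{is}\circ\iota_j\circ k_{-s}\longrightarrow e^{is}\circ\iota\circ k_{-s}=\iota$$
smoothly, and uniformly for $0\le s\le2\pi$. The disk on the left lies in $e^{is}S_{b_j}$. For large $j$ it meets $Q$ in one point, which depends continuously on $s$ and tends to $x$ uniformly. By uniqueness of lifts along the foliation, this point is $\phi_{z_j}(e^{ims}b_j)$. Hence the whole embedded circle
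$$c_j=\phi_{z_j}(\{|b|=|b_j|\})$$
lies in $Q$ and bounds a closed disk $\Delta_j\subset Q$ which shrinks to $x$.

Now $L\setminus c_j$ has two components, namely the interior of $\Delta_j$ and $L\setminus\Delta_j$. The set $\phi_{z_j}(\{|b|<|b_j|\})$ is connected, and it is open and closed in $L\setminus c_j$. So it is one of the two components. If it is the first, then $z_j\in\Delta_j$. If it is the second, then $z_j'\in\Delta_j$, because $z_j'$ is not in the image of $\phi_{z_j}$. In both cases $\Delta_j$ meets $S$. This contradicts $x\notin S$.
\end{proof}

\begin{Prop}\label{Prop:area}
The areas of the spheres $S_b$ are bounded.
\end{Prop}
\begin{proof}
Let $|b|\ge1$, and take a maximal set of points $x_i\in S_b$ at mutual intrinsic distance at least $2\e$. The disks $S_b(x_i)$ are disjoint. By Lemma \ref{Lem:flux}, the integral of $|K^\perp|^2$ is at least $\delta$ on only a bounded number of them. By Lemma \ref{Lem:sheet}, the centers of the others are $\delta$-separated in the compact manifold $M$, so their number is bounded too. The intrinsic disks of radius $2\e$ about the $x_i$ cover $S_b$, and they have bounded area by Lemma \ref{Lem:geometry}.
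\end{proof}

\paragraph{Proof of Theorem \ref{Thm:criterion}}
Suppose that $B=\C$, and let $b_j\to\infty$. By Lemma \ref{Lem:geometry} and Proposition \ref{Prop:area}, the $S_{b_j}$ have bounded intrinsic diameter. So a subsequence converges smoothly to an immersed $J$-holomorphic sphere $C\supset\Lambda$ with $g|_C\ge0$. An immersed sphere is not multiply covered, and $C$ is homologous to $S$. By the adjunction formula \cite[Section 2.6]{MS}, $C$ is embedded. If $C$ were spacelike, it would be a limit of the $b_j$ in $B$.

By Lemma \ref{Lem:maximum}, $C$ is therefore an $\a$-surface. Along $C$ we have $T_+\cong TC\cong T_-$, so $2+n=c_1(M)\cdot C=4$. Thus we are in case (b), and $C$ passes through two points of the fixed sphere $S$. Along $S$, the exterior derivative of $g(K,\cdot)$ is a nowhere zero multiple of the area form of $T_-$. Hence $d\kappa$ is non-zero and has the same sign at these two zeros of $\kappa=g(K,\cdot)|_C$. This contradicts Lemma \ref{Lem:Killing}.

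So $B=\CP^1$. The image of \eqref{eq:ev} is closed, and it is open in $M\setminus\Lambda$, so it is all of $M$. For $p(z)\notin\Lambda$, the compact open set $\phi_z(B)$ is a whole $\a$-surface. These surfaces cover $p^{-1}(M\setminus\Lambda)$, so every $\a$-surface is one of them. They all miss $p^{-1}(\Lambda)$, and hence $\Lambda$ is empty. Now \eqref{eq:ev} is a diffeomorphism, which gives the fibration $M\to B$. Every $\a$-surface is a section, and $[g]$ is Zollfrei by (B). \qed

\paragraph{Circle actions on $S^2\times S^2$}
We now find a sphere to which the criterion applies.

\begin{Thm}\label{Thm:actions}
Let $M$ be homeomorphic to $S^2\times S^2$. Consider an effective circle action on $M$ other than a semi-free action with four isolated fixed points. Then every invariant anti-self-dual conformal structure of signature $(--++)$ is Zollfrei.
\end{Thm}
\begin{proof}
The fixed set has Euler characteristic $4$, so it is not empty. Let $l$ be the largest absolute value of a weight at a fixed point.

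Suppose that $l\ge2$. Through a fixed point with a weight $\pm l$ there passes a closed surface $S$ fixed by $\Z_l$. It is tangent to $T_+$ or to $T_-$, so it is definite and oriented. The circle acts on it non-trivially with a fixed point. Hence $S$ is a sphere with two fixed points, whose tangent weights are $l$ and $-l$. The normal weights $q_1,q_2$ are prime to $l$, so $0<|q_i|<l$. It follows that $|S\cdot S|=|q_1-q_2|/l<2$. Since the intersection form is even, $S\cdot S=0$, and Theorem \ref{Thm:criterion}(a) applies.

Suppose that $l=1$. For each prime $q$, every component of $M^{S^1}$ is a component of $M^{\Z_q}$. By the Smith inequality \cite[Chapter III]{Bredon}, the total $\Z_q$-Betti number of $M^{\Z_q}$ is at most $4$. Since $\chi(M^{S^1})=4$, the two fixed sets coincide and consist of points and spheres. So the action is semi-free, and by hypothesis there is a fixed sphere. The involution $-1\in S^1$ acts trivially on homology. By the signature theorem for involutions \cite[Section 6]{AS}, the self-intersections of the fixed spheres add up to the signature of $M$, which is zero. One of them is non-negative, and Theorem \ref{Thm:criterion}(b) applies.
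\end{proof}

In particular, the theorem covers the actions $(x,y)\mapsto(R(ks)x,R(ls)y)$ with $|k|\ne|l|$.

\section{Holomorphic disks and admissible pairs}\label{Sect:disks}

Write the points of $\CP^3$ as $[z:w]$ with $z,w\in\C^2$, and let $\mu\in\C^*$ act by $[\mu z:w]$. The fixed lines are $L_-=\{z=0\}$ and $L_+=\{w=0\}$. On their complement the quotient map is
$$\pi=(\eta_1,\eta_2):[z:w]\longmapsto([z],[w])\in W=\CP^1\times\CP^1.$$
Let $\psi$ be an orientation-reversing diffeomorphism of $\CP^1$. Its graph $\Gamma_\psi\subset W$ is totally real. For a real function $h$ on $\CP^1$, the set $P_{\psi,h}$ defined in the introduction is a circle bundle over $\Gamma_\psi$. It is totally real and diffeomorphic to $\RP^3$.

We normalize $dd^c=\frac i\pi\del\bar\del$, so that $\nu=dd^c\log|z|$ is an area form of total area one on $\CP^1$. Following \cite[Lemma 2]{LM08}, we give the second factor the area form $\nu'=-\psi_*\nu$. Let $u$ be the function of mean zero for which $\|w\|=e^{u([w])}|w|$ satisfies $dd^c\log\|w\|=\nu'$. We put $h_\psi=u\circ\psi$. Then $|z|=\|w\|$ on $P_{\psi,h_\psi}$.

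\paragraph{Disks in $W$}
For a holomorphic disk $(\eta_1,\eta_2):(\bD,\del\bD)\to(W,\Gamma_\psi)$, the number $\int\eta_1^*\nu+\int\eta_2^*\nu'$ is a non-negative integer. Indeed it is the degree of the map $S^2\to\CP^1$ glued from $\eta_1$ and $\psi^{-1}\circ\eta_2$. The following facts about a disk $D$ of degree one are proved in \cite{LM08}, in Lemma 3 and the discussion after it.
\begin{itemize}
\item $D$ is embedded and its interior misses $\Gamma_\psi$. It is the graph of a conformal map between smooth Jordan domains $\Omega_1$ and $\Omega_2$, and $\Omega_1$ is complementary to $\psi^{-1}(\Omega_2)$.
\item Its doubled normal bundle is $\cO(2)$, so these disks form a three-manifold. The infinitesimal deformations which vanish at a given interior point $\eta\in D$ form a line. The non-zero ones have no zeros on the boundary.
\end{itemize}
Thus there is a deformation $v=v(D,\eta)$, unique up to a positive factor, which vanishes at $\eta$ and moves $\del\Omega_2$ outwards at every point. It moves $\del\Omega_1$ inwards at every point.

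\paragraph{Disks in $\CP^3$}
We construct two kinds of disks with boundary on $P_{\psi,h}$.

Given $D$ as above, lift $\eta_1,\eta_2$ to holomorphic maps $z,w:\bD\to\C^2\setminus\{0\}$. The disk $[e^az:w]$ has boundary on $P_{\psi,h}$ exactly when the holomorphic function $a$ satisfies
\begin{equation}\label{eq:lift}
 \operatorname{Re}a=h\circ\eta_1+\log|w|-\log|z|\qquad\text{on }\del\bD.
\end{equation}
So $D$ has a circle of {\it lifts}, permuted freely and transitively by $S^1$.

Over a point of $\Gamma_\psi$, the closure of the fiber of $\pi$ is a line. The submanifold $P_{\psi,h}$ cuts it into two {\it vertical disks}. Those which meet $L_\pm$ form a two-sphere $S_\pm$.

Let $M_{\psi,h}$ be the set of all lifts and vertical disks.

\begin{Prop}\label{Prop:moduli}
$M_{\psi,h}$ is the space of all holomorphic disks in $(\CP^3,P_{\psi,h})$ of Maslov index $4$. It is a closed connected four-manifold. The vertical disks are balanced.
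\end{Prop}
\begin{proof}
We first compute the normal bundles. When $\deg\cN=2$, the following holds for any chosen interior point:
\begin{equation}\label{eq:balanced}
 \text{the disk is balanced}\iff\text{no non-zero deformation vanishes at that point}.
\end{equation}
Indeed, such deformations are the real elements of $H^0(\cN(-2))$.

For a lift, the generator of the action gives an exact sequence $0\to\cO\to\cN\to\cO(2)\to0$. So $\deg\cN=2$ and $H^1(\cN)=0$. For a vertical disk through $L_-$, take affine coordinates $\eta_1,\eta_2$ centered at its image in $W$, and write $[z:w]=[\mu:\mu\eta_1:1:\eta_2]$. A deformation is a holomorphic pair $(\mu\dot\eta_1,\dot\eta_2)$ which satisfies
$$\dot\eta_1=c\,\dot\eta_2+c'\,\overline{\dot\eta_2}$$
on the boundary. Here $c,c'$ are constants, and $|c'|>|c|$ because $\psi$ reverses orientation. The factor $\mu$ gives $\deg\cN=2$. If the deformation vanishes at $\mu=0$, then $\dot\eta_1$ is holomorphic, so $\overline{\dot\eta_2}$ extends holomorphically. Then $\dot\eta_2$ is constant, hence zero, and so is $\dot\eta_1$. Thus the disk is balanced. The case of $L_+$ is symmetric. In particular, all our disks have Maslov index $4$.

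Now let $[z:w]$ be any holomorphic disk with boundary on $P_{\psi,h}$, where $(z,w)$ is nowhere zero. Let $n_1$ and $n_2$ be the numbers of zeros of $z$ and $w$. The integer
$$d=\int_{\del\bD}d^c(\log|z|+\log\|w\|)=n_1+n_2+\int\eta_1^*\nu+\int\eta_2^*\nu'$$
depends only on the class of the disk in $H_2(\CP^3,P_{\psi,h})$. This group has rank one, so comparison with a vertical disk shows that the Maslov index is $4d$. If $d=1$, there are two possibilities. Either $n_1=n_2=0$ and the disk is a lift, or $(\eta_1,\eta_2)$ is constant and the disk is vertical. This proves the first statement. Since $H^1(\cN)=0$ throughout, $M_{\psi,h}$ is a four-manifold.

Multiplication of $z$ by $e^a$, with $\operatorname{Re}a=(h-h_\psi)\circ\eta_1$ on $\del\bD$, carries the disks for $h_\psi$ to those for $h$. It preserves smooth convergence, up to the action of $S^1$. So it suffices to prove compactness for $h=h_\psi$. Put $f=\log|z|-\log\|w\|$. Take a smooth function $\rho$ with $\rho(t)=\max(t,0)$ for $|t|\ge1$, with $\rho''>0$ on $(-1,1)$, and with $\rho'(0)=\frac12$. For $\varphi=\log\|w\|+\rho(f)$, the form
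$$dd^c\varphi=\rho'\,\eta_1^*\nu+(1-\rho')\,\eta_2^*\nu'+\rho''\,df\wedge d^cf$$
is smooth and semi-positive on $\CP^3$. It is positive where $|f|<1$, and it restricts to zero on $P_{\psi,h_\psi}$. Let $\varphi_0=\frac12\log(|z|^2+|w|^2)$, and let $\chi$ be a cut-off function supported in $\{|f|<1\}$ and equal to one near $\{f=0\}$. For small $\sigma>0$,
$$dd^c\bigl(\varphi+\sigma(1-\chi)(\varphi_0-\varphi)\bigr)$$
is a K\"ahler form for which $P_{\psi,h_\psi}$ is Lagrangian. A disk has area $\int_{\del\bD}d^c\varphi=d/2$, and a non-constant sphere has area at least one. Our disks have the least possible area, so no bubbling occurs. Gromov's compactness theorem for disks \cite{Frauenfelder} shows that $M_{\psi,h}$ is compact.

Finally, consider the continuous function
$$\cA=\int_{\del\bD}d^c\log\|w\|=n_2+\int\eta_2^*\nu',$$
an extension of the area function of \cite{LM08}. It equals $0$ on $S_-$ and $1$ on $S_+$. On a lift it is the area of $\Omega_2$, which lies in $(0,1)$ and has positive derivative in the direction $v$. Every component of $M_{\psi,h}$ contains lifts, so the minimum of $\cA$ on it is attained on $S_-$. Hence there is only one component.
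\end{proof}

\paragraph{Admissible pairs}
For an interior point $\eta=(\eta_1,\eta_2)$ of $D$, let $T_h(D,\eta)$ be the value of $\log|z|-\log|w|$ at the point over $\eta$ on a lift of $D$. Let $G_\Omega$ be the positive Green function of a domain, with singularity $-\log|\cdot|$. Let $m_{\eta_1}$ be the harmonic measure of $\del\Omega_1$ seen from $\eta_1$. Then
\begin{equation}\label{eq:height}
 T_h=u(\eta_2)+\int_{\Omega_2}G_{\Omega_2}(\eta_2,\cdot)\,\nu'-\int_{\Omega_1}G_{\Omega_1}(\eta_1,\cdot)\,\nu
 +\int_{\del\Omega_1}(h-h_\psi)\,dm_{\eta_1}.
\end{equation}
For $h=h_\psi$ this is Green's formula for $f$, which vanishes on the boundary of the lift and satisfies $dd^cf=\eta_1^*\nu-\eta_2^*\nu'$. The general case follows from \eqref{eq:lift}.

\begin{Def}
The pair $(\psi,h)$ is {\it admissible} if $\del_vT_h>0$ for all $(D,\eta)$. Here the derivative is taken in the direction $v(D,\eta)$, with $\eta$ held fixed.
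\end{Def}

\begin{Prop}\label{Prop:existence}
For every $\psi$, the functions $h$ for which $(\psi,h)$ is admissible form a convex set containing $h_\psi$.
\end{Prop}
\begin{proof}
Convexity holds because \eqref{eq:height} is affine in $h$. By Hadamard's variational formula, the Green function has positive derivative when the boundary moves outwards at every point. In the direction $v$, the domain $\Omega_2$ expands and $\Omega_1$ contracts. Hence $\del_vT_{h_\psi}>0$.
\end{proof}

\begin{Lem}\label{Lem:admissible}
A lift of $D$ is balanced if and only if $\del_vT_h(D,\eta)\ne0$ for one, and hence every, interior point $\eta$. The pair $(\psi,h)$ is admissible if and only if all disks in $M_{\psi,h}$ are balanced.
\end{Lem}
\begin{proof}
A non-zero deformation of the lift which vanishes over $\eta$ projects to a non-zero multiple of $v$. Conversely, a deformation which projects to $v$ moves the point over $\eta$ within the fiber $\pi^{-1}(\eta)\cong\C^*$. Its angular velocity can be cancelled by the circle action, and its logarithmic radial velocity is $\del_vT_h$. The first claim now follows from \eqref{eq:balanced}.

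It remains to show that $\del_vT_h$ is positive if it never vanishes. The lifts form the connected set $M_{\psi,h}\setminus(S_+\sqcup S_-)$, so its sign is constant. A vertical disk is balanced, so the nearby disks foliate a neighborhood of its center $[0:w]\in L_-$. Choose $z$ with $\eta=([z],[w])\notin\Gamma_\psi$. Consider the disk of this foliation through $[e^\tau z:w]$, for $\tau$ near $-\infty$. It is a lift, and $T_h=\tau+\text{const}$ at $\eta$. The function $\cA$ is positive on these disks and tends to $0$ as $\tau\to-\infty$, so $d\cA/d\tau>0$ for some $\tau$. There the family moves in the direction $v$, and hence $\del_vT_h>0$.
\end{proof}

\paragraph{Example}
Let $\psi_0([z_0:z_1])=[\bar z_1:\bar z_0]$. Then $P_{\psi_0,h}$ is Nakata's $P_h$, and the disks $D$ are parametrized by the points $(t,\lambda)$ of the de Sitter space. By \cite[Section 7]{Nakata}, the lifts pass through the points
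$$[-ie^{Rh+t+is}:-ie^{Rh+t+is}\lambda:-1:\lambda],$$
where $Rh(t,\lambda)$ is the mean of $h$ over the circle $\del\Omega_1$. So $T_h=t+Rh$, at a point $\eta$ which does not depend on $t$. By Lemma \ref{Lem:admissible}, admissibility means that the monopole $V=1+\del_tRh$ is positive. Since $\del_tRh$ is odd, this is Nakata's condition $|\del_tRh|<1$.

\section{Twistor correspondence}\label{Sect:twistor}

\paragraph{Main theorem}
An {\it isomorphism} of invariant structures is an equivariant conformal diffeomorphism which preserves the orientations of the manifold and of the fibers of $\cZ_\R$.

\begin{Thm}\label{Thm:main}
\begin{enumerate}
\item Every anti-self-dual conformal structure of signature $(--++)$ on $S^2\times S^2$ which is invariant under \eqref{eq:action} is Zollfrei. Its twistor space is equivariantly biholomorphic to $(\CP^3,P_{\psi,h})$ for an admissible pair $(\psi,h)$.
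\item Every admissible pair arises in this way from a structure which is unique up to isomorphism. Two pairs give isomorphic structures if and only if their submanifolds $P_{\psi,h}$ are related by an element of $\GL(2,\C)\times\GL(2,\C)$.
\item If $(\psi,h)$ is not admissible, then $(\CP^3,P_{\psi,h})$ is not the twistor space of any anti-self-dual Zollfrei structure, with or without symmetry.
\end{enumerate}
\end{Thm}

The group in part 2 composes $\psi$ with M\"obius transformations. So, by the example above and \cite[Theorem 7.1]{Nakata}, the Tod-Kamada structures are exactly those for which $\psi$ is anti-holomorphic.

\paragraph{Recovering the conformal structure}
Part 3 is contained in the following statement.

\begin{Prop}\label{Prop:recover}
Suppose that $(\CP^3,P_{\psi,h})$ is the twistor space of a Zollfrei structure $(M,[g])$. Then $(\psi,h)$ is admissible, and the twistor disks identify $(M,[g])$ with $M_{\psi,h}$, equipped with the structure given by {\rm(D)}.
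\end{Prop}
\begin{proof}
The twistor disks are balanced, so they have Maslov index $4$. By (C) and Proposition \ref{Prop:moduli}, they define a local diffeomorphism $M\to M_{\psi,h}$. It is injective because the interiors of the disks are disjoint. It is surjective because $M$ is compact and $M_{\psi,h}$ is connected. So all disks in $M_{\psi,h}$ are balanced, and $(\psi,h)$ is admissible by Lemma \ref{Lem:admissible}. The two conformal structures have the same null vectors.
\end{proof}

\paragraph{The twistor space}
We prove part 1. The action \eqref{eq:action} has two fixed spheres $S_\pm$, each of self-intersection zero. By Theorem \ref{Thm:criterion}, $[g]$ is Zollfrei and there is an equivariant fibration $b:M\to\CP^1$. We may assume that its fibers are spacelike. The spheres $S_\pm$ are the two invariant fibers, and every $\a$-surface meets each of them exactly once.

\begin{Lem}\label{Lem:time}
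On $M\setminus(S_+\sqcup S_-)$ the field $K$ is timelike. Moreover, $t=\log|b|$ satisfies $dt(IK)\ne0$ for every $g$-orthogonal complex structure $I$.
\end{Lem}
\begin{proof}
On each $\a$-surface, $\kappa=g(K,\cdot)$ has two zeros on $S_+\sqcup S_-$, and $d\kappa\ne0$ there. By Lemma \ref{Lem:Killing} it has no others. If $K$ were null at a point outside $S_\pm$, it would lie in an $\a$-plane and produce a third zero. So $K$ is nowhere null there. It is timelike near $S_\pm$, hence everywhere.

The hyperplane $\ker dt$ is spanned by $K$ and a spacelike plane. So its non-zero vectors orthogonal to $K$ are spacelike. The vector $IK$ is timelike and orthogonal to $K$, and therefore does not lie in $\ker dt$.
\end{proof}

The circle acts on $Z$ continuously, and holomorphically off $P$. Since $P$ has real codimension three, the action is holomorphic. As $Z$ is compact, it extends to an action of $\C^*$.

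Over a point of $S_\pm$, the circle rotates the twistor disk with weight $1$ or $-1$. Hence the disk is the closure of half of a $\C^*$-orbit. Each point of $P$ lies on one disk over $S_-$ and on one over $S_+$. These are different disks, so they are the two halves of its orbit. We label the spheres so that the weight is $+1$ over $S_-$ and $-1$ over $S_+$, and we take $b=0$ on $S_-$. The union $Y$ of these disks is compact and $\C^*$-invariant, and it contains $P$.

The centers of the disks over $S_\pm$ form a component $\ell_\pm$ of the fixed set, which is therefore a rational curve. The vertical tangent space of $\cZ_+$ at $I$ is $\wedge^2(T_xM,I)$, so the two normal weights of $\ell_\pm$ agree. They are $(1,1)$ for $\ell_-$ and $(-1,-1)$ for $\ell_+$. Thus $\ell_-$ repels and $\ell_+$ attracts the flow of $\R_+\subset\C^*$.

\begin{Lem}\label{Lem:flow}
Every $\R_+$-orbit in $Z\setminus(\ell_+\sqcup\ell_-)$ runs from $\ell_-$ to $\ell_+$.
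\end{Lem}
\begin{proof}
This is clear in $Y$. The complement $Z\setminus Y$ is the interior of $\cZ_+$ over $M\setminus(S_+\sqcup S_-)$, which is connected. At a point $I$ of it, the velocity of the flow projects to $\pm IK$. By Lemma \ref{Lem:time}, the derivative of $t\circ p$ along the flow has a constant sign. This sign is positive, because $t\to-\infty$ at the repelling curve $\ell_-$.

The forward limit set of an orbit in $Z\setminus Y$ is non-empty, closed and invariant. Since $t\circ p$ increases strictly along the flow, this set lies in $Y$ and misses $\ell_-$. Hence it meets $\ell_+$. As $\ell_+$ is attracting, the orbit converges to it. The backward limit is treated in the same way.
\end{proof}

Linearize the action near the points of $\ell_-$, and extend the charts by the $\C^*$-action. By Lemma \ref{Lem:flow}, this presents $Z\setminus\ell_+$ as a holomorphic $\C^2$-bundle over $\ell_-$ on which $\C^*$ acts by scalars. The transition maps commute with the scalars, so it is a vector bundle. Likewise $Z\setminus\ell_-$ is a vector bundle over $\ell_+$, with the inverse action.

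Hence $Z\setminus(\ell_+\sqcup\ell_-)$ is a principal $\C^*$-bundle over a surface which is ruled over both $\ell_+$ and $\ell_-$. The bundle has degree $1$ on the fibers of one ruling and $-1$ on those of the other, so the rulings are different. The only Hirzebruch surface with two rulings is $\CP^1\times\CP^1$, and a line bundle on it is determined by its bidegree. We obtain an equivariant biholomorphism
$$Z\setminus(\ell_+\sqcup\ell_-)\cong\CP^3\setminus(L_+\sqcup L_-).$$
It respects the rulings, so it extends over the zero sections. Thus $Z\cong\CP^3$.

Each $\C^*$-orbit which meets $P$ does so in a single circle. The two projections of $P/S^1\subset W$ are the maps
$$P/S^1\cong(\cZ_\R|_{S_\pm})/S^1\longrightarrow S_\pm\cong\ell_\pm,$$
which are diffeomorphisms. So $P/S^1$ is the graph of a diffeomorphism $\psi$, and $P=P_{\psi,h}$ for a smooth function $h$. The graph is totally real because $P$ is. Its self-intersection $2\deg\psi$ therefore equals $-2$, and $\psi$ reverses orientation. By Proposition \ref{Prop:recover} the pair is admissible. This proves part 1.

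\paragraph{The inverse construction}
Let $(\psi,h)$ be admissible. By Lemma \ref{Lem:admissible} and (D), the closed manifold $M_{\psi,h}$ carries an invariant anti-self-dual structure. It is space-time orientable, since the boundaries of the disks orient the fibers of $\cZ_\R$. The action fixes $S_\pm$ and is free elsewhere. The normal circle bundles of $S_\pm$ together bound a principal circle bundle, so $S_+\cdot S_++S_-\cdot S_-=0$.

Theorem \ref{Thm:criterion}(b) now shows that $M_{\psi,h}$ is Zollfrei. It also shows that $M_{\psi,h}$ is an equivariant sphere bundle over $\CP^1$ whose polar fibers are fixed pointwise. This bundle is equivariantly trivial over each hemisphere. Its clutching map is invariant under rotation, hence constant. So $M_{\psi,h}$ is $S^2\times S^2$ with the action \eqref{eq:action}.

By (D), the evaluation map descends to a continuous map $(Z,P)\to(\CP^3,P_{\psi,h})$. It is holomorphic off $P$, hence everywhere. By part 1, $Z\cong\CP^3$ and $\ell_-$ is a line. The map sends $\ell_-$ bijectively onto $L_-$, so it is linear, and therefore biholomorphic. Thus $(\CP^3,P_{\psi,h})$ is the twistor space of $M_{\psi,h}$. Uniqueness follows from Proposition \ref{Prop:recover}.

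Finally, an isomorphism of structures induces an automorphism of $\CP^3$ which matches the real submanifolds and commutes with the action. Such an automorphism comes from $\GL(2,\C)\times\GL(2,\C)$. Conversely, such an automorphism identifies the two spaces of disks. This completes the proof of Theorem \ref{Thm:main}. \qed

\begin{Cor}\label{Cor:connected}
Up to isomorphism, every structure in Theorem \ref{Thm:main} is joined to the standard one by a smooth path of invariant anti-self-dual Zollfrei structures.
\end{Cor}
\begin{proof}
Move $h$ linearly to $h_\psi$. Then join $\psi$ to $\psi_0$ by an isotopy $\psi_\tau$ \cite{Smale}, and use the functions $h_{\psi_\tau}$. By Proposition \ref{Prop:existence}, this is a path of admissible pairs. It ends at the standard pair $(\psi_0,0)$. The disks are unobstructed, and the compactness argument of Proposition \ref{Prop:moduli} is uniform along the path. So the spaces of disks form an equivariant fiber bundle over an interval, which we trivialize.
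\end{proof}

\section{Concluding remarks}

\paragraph{The role of the sphere}
In Theorem \ref{Thm:criterion} the sphere cannot be replaced by a torus. The quotient of $\R^{2,2}\setminus\{0\}$ by a dilation is closed and conformally flat. The rotation of the timelike plane fixes a spacelike torus of self-intersection zero. However, a null line which misses the origin projects to a null geodesic which is not closed.

\paragraph{The diagonal action}
Theorem \ref{Thm:actions} leaves out the semi-free actions with isolated fixed points, such as $(x,y)\mapsto(R(s)x,R(s)y)$. For these, no subgroup of the circle fixes a surface, so we have no sphere from which to start. By Theorem \ref{Thm:criterion}(a), it would suffice to find one invariant definite sphere of self-intersection zero. We do not know whether such a sphere always exists. We also do not know whether the Zollfrei property holds on $S^2\times S^2$ with no symmetry at all.

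\end{document}
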